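\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\uk}{\underline{k}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sur}{\operatorname{Sur}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title[A short proof of the Sawin--Wood formulas]{A short proof of the Sawin--Wood formulas for class group distributions in the presence of roots of unity}
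\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sawin and Wood predicted the moments of the $p$-part of the class group of a random $\Gamma$-extension of a number field containing $p$th roots of unity, for $p\nmid|\Gamma|$. They proved that exactly one distribution has these moments, that convergence of moments implies convergence to it, and they found its probabilities and its support. We give a short, self-contained proof of this theorem in full. The distribution is a limit of cokernels of random equivariant matrices that are symmetric modulo a power of $p$, and its formula is read off from a block triangular matrix modulo $p$. The proof needs no general solution of the moment problem, no Hall polynomials, and no estimates of alternating series.
\end{abstract}

\maketitle

\section{Introduction}

The heuristics of Cohen and Lenstra \cite{CL}, as extended by Cohen and Martinet \cite{CM}, describe the class group of a random Galois extension $K/K_0$ with given group $\Gamma$. Work of Achter \cite{Achter} and Malle \cite{Malle} indicated that they need correcting at a prime $p$ when $K_0$ contains the $p$th roots of unity. For $p\nmid|\Gamma|$, a general correction was proposed by Sawin and Wood \cite{SW}. Let $S=\Z_p[\Gamma]/(\sum_{\gamma\in\Gamma}\gamma)$, and suppose that $K_0$ has $u$ infinite places and exactly $p^r$ roots of unity of $p$-power order. They conjecture that the $p$-part of the relative class group has, on average,
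\begin{equation}\label{E:M}
M(V):=\frac{|(\wedge^2_{\Z_p}V)^\Gamma[p^r]|}{|V|^u}
\end{equation}
surjections onto each finite $S$-module $V$.

Their main theorem \cite[Theorem 8.3]{SW} turns these averages into a distribution, and in this paper we give a simpler proof of it. Let $\cP$ be the countable set of isomorphism classes of finite $S$-modules. The \emph{$V$-moment} of a measure $\nu$ on $\cP$ is $\int|\Sur(X,V)|\,d\nu(X)$.

\begin{theorem}[Sawin--Wood]\label{T:main}
Fix a finite group $\Gamma$, a prime $p\nmid|\Gamma|$, and integers $r,u\geq1$. Exactly one measure $\nu$ on $\cP$ has $V$-moment $M(V)$ for all $V\in\cP$. Its values and its support are as given in Theorem~\ref{T:formula}. If $\nu^t$ is a sequence of measures on $\cP$ whose $V$-moments tend to $M(V)$ for all $V$, then $\nu^t(\{V\})\to\nu(\{V\})$ for all $V$.
\end{theorem}

The general formula takes some notation, so here we state only its reduction modulo $p$, which is \cite[Theorem 1.2]{SW}. Let $V_i$, for $i$ in an ordered set $I$, be the non-trivial irreducible representations of $\Gamma$ over $\F_p$, and let $V_{i^*}$ be the dual of $V_i$. Put
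\[
\kappa_i=\End_\Gamma(V_i),\qquad q_i=|\kappa_i|,\qquad n_i=\dim_{\kappa_i}V_i,\qquad s_i=un_i .
\]
Set $\epsilon_i=0$ if $(V_i\otimes_{\kappa_i}V_i)^\Gamma=0$, set $\epsilon_i=-1$ if $(\wedge^2_{\kappa_i}V_i)^\Gamma\neq0$, and set $\epsilon_i=1$ otherwise. For $0\le m\le\infty$, let $\eta_q(m)=\prod_{\ell=1}^m(1-q^{-\ell})$.

\begin{theorem}[Sawin--Wood]\label{T:ptors}
On the set of isomorphism classes of representations $V=\bigoplus_iV_i^{f_i}$, exactly one measure has $V$-moment $|(\wedge^2_{\F_p}V)^\Gamma|/|V|^u$ for all such $V$. It gives $V$ the mass
\[
\frac{|(\wedge^2_{\F_p}V)^\Gamma|}{|V|^u|\Aut(V)|}
\prod_{i=i^*}\prod_{\ell\geq0}\bigl(1+q_i^{-s_i-\frac{1+\epsilon_i}{2}-\ell}\bigr)^{-1}
\prod_{i<i^*}\frac{\eta_{q_i}(\infty)\,\eta_{q_i}(2s_i)}{\eta_{q_i}(s_i+f_i-f_{i^*})\,\eta_{q_i}(s_i+f_{i^*}-f_i)}
\]
if $|f_i-f_{i^*}|\leq s_i$ for all $i$, and mass $0$ otherwise.
\end{theorem}

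\subsection{Random matrices and interpretation}

We construct $\nu$ as the limiting distribution of the cokernel of a large random square matrix over $S$ that is symmetric modulo $p^r$, with $u$ random columns attached. Here transposition incorporates the involution $\gamma\mapsto\gamma^{-1}$. One exact sequence shows that the moments tend to \eqref{E:M}, for all $\Gamma$ and $p$ at once. To find the probability of $V$, we condition on a map from the cokernel onto $V$, divide each row by the power of $p$ that this forces, and reduce modulo $p$. The resulting matrix is block triangular with independent blocks. The factors in the formula are the probabilities that its successive block rows keep it surjective.

In particular, the $q$-series of \cite{SW} are probabilities that matrices over finite fields have full rank, and they vanish only when there are too few columns. For example, if $\Gamma$ is cyclic of order $7$ and $p=2$, the model is a pair of square matrices over the unramified cubic extension of $\Z_2$, each the transpose of the other modulo $2$, and each with $u$ columns attached. A matrix and its transpose have the same rank, so the two coranks modulo $2$ differ by at most $u$. This is the inequality in Theorem~\ref{T:ptors}, which for class groups is a reflection principle.

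\subsection{Previous work}

The proof in \cite{SW} rests on the solution of the moment problem in a category \cite{SWmom}. Van Peski \cite{VP} reproved the inversion formula of that paper for modules over a discrete valuation ring using Macdonald polynomials, but not its existence and convergence statements. The measure $\nu$ is also the abelianization of a measure constructed in \cite{SWunr}, again by means of \cite{SWmom}. We know of no earlier proof of Theorem~\ref{T:main} for general $\Gamma$ that avoids this theory.

Our model is an equivariant version of known ones. Adam and Malle \cite{AM} used matrices that are symplectic modulo $p^r$. For $\Gamma=\Z/2\Z$, Lipnowski, Sawin, and Tsimerman \cite{LST} introduced a linear random matrix model and computed its distribution by keeping track of two pairings on the cokernel; this is the closest precedent for our approach. Gorokhovsky \cite{Gor} showed that random matrices symmetric modulo $h$, with no group action, have limiting cokernel moments $|(\wedge^2G)[h]|$, and refers to \cite{SW} for the probabilities. Dividing by $u$ random elements is an idea from \cite{CL}. Computing a cokernel distribution by fixing a surjection onto the target goes back to Friedman and Washington \cite{FW}, and symmetric, alternating, and Hermitian matrices are treated in \cite{CKLPW}, \cite{BKLPR}, and \cite{Lee} respectively.

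For uniqueness we borrow from \cite{Sawin,SWmom} the idea of inclusion--exclusion over semisimple modules. Our simplification is to use only the split extensions $W\oplus Q$ of a module $W$, after which the problem is a finite one. The passage from uniqueness to convergence is a standard compactness argument; compare \cite{EVW,Wood}.

\subsection{Further remarks}

\begin{remark}
Beyond basic algebra and measure theory, we quote only the structure of $\Z_p[\Gamma]$ recalled in \S\ref{ss:notation} and the two classical identities \eqref{E:qbin} and \eqref{E:euler}. No result of \cite{SW} or \cite{SWmom} is used.
\end{remark}

\begin{remark}
Theorem~\ref{T:main} is a statement about measures. We make no claim about the conjecture that class groups follow $\nu$, or about the function field results that motivate it.
\end{remark}

\subsection{Outline of the paper}
Section~\ref{S:reps} records two counts for representations over $\F_p$. Section~\ref{S:mom} proves uniqueness and convergence. Section~\ref{S:sym} finds the probabilities that a random symmetric map is killed by a given surjection, or is itself surjective. Section~\ref{S:formula} constructs $\nu$, computes it, and completes the proofs. Section~\ref{S:compare} compares our formula and argument with those of \cite{SW}.

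\subsection{Notation}\label{ss:notation}
Modules are $S$-modules, and $\Hom$, $\Sur$, $\Aut$ refer to $S$-linear maps. Unmarked tensor and exterior products are over $\Z_p$, with the diagonal action of $\Gamma$, and $\wedge^2V$ is the quotient of $V\otimes V$ by the span of the $v\otimes v$. Since $p\nmid|\Gamma|$, taking $\Gamma$-invariants is exact.

We have $S\cong\prod_{i\in I}\operatorname{Mat}_{n_i}(R_i)$, where $R_i$ is the ring of integers of the unramified extension of $\Q_p$ with residue field $\kappa_i$ \cite[Theorem 26.20, Proposition 27.1, Theorem 74.11]{CR}. By Morita equivalence, a module amounts to a tuple of $R_i$-modules, so Smith normal form is available. Let $P_i=R_i^{n_i}$, so that $P_i/pP_i\cong V_i$ and $S\cong\bigoplus_iP_i^{n_i}$.

We write $\bar X=X/pX$. The finite modules killed by $p$ are the direct sums of the $V_i$, and we call them \emph{semisimple}.

We write $L^*$ for the $\Z_p$-dual of a finitely generated projective module, and $U^*$ for the $\F_p$-dual of a semisimple module. We have $q_{i^*}=q_i$, $n_{i^*}=n_i$, and $S^*\cong S$. We identify $\Hom(L^*,V)$ with $(V\otimes L)^\Gamma$. The transpose $\alpha^\top$ of $\alpha\in\Hom(L^*,L)$ is then obtained by swapping the two tensor factors, and likewise for $\Hom(U^*,U)$. A map equal to its transpose is \emph{symmetric}.

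We put $\qbin{m}{e}=\eta_q(m)/(\eta_q(e)\eta_q(m-e))$, with $q$ understood. The $q$-binomial theorem and Euler's identity \cite[Theorem 3.3, Corollary 2.2]{Andrews} read
\begin{align}
\sum_{e=0}^m(-1)^eq^{-\binom{e+1}{2}-xe}\qbin{m}{e}&=\prod_{\ell=1}^m(1-q^{-x-\ell}),\label{E:qbin}\\
\sum_{e\geq0}\frac{z^e}{\eta_q(e)}&=\prod_{\ell\geq0}(1-zq^{-\ell})^{-1}\qquad(|z|<1).\label{E:euler}
\end{align}
For an integer $x\geq-m$, the right side of \eqref{E:qbin} is the probability that a uniform $m\times(m+x)$ matrix over $\F_q$ has linearly independent rows.

\section{Representations of $\Gamma$ over $\F_p$}\label{S:reps}

Throughout the paper, $Q=\bigoplus_iV_i^{e_i}$ denotes a semisimple module, and sums over $Q$ run over isomorphism classes. We have $|\Aut(Q)|=\prod_iq_i^{e_i^2}\eta_{q_i}(e_i)$. For $U=\bigoplus_iV_i^{m_i}$ with all $m_i\geq e_i$, counting subspaces gives
\[
\frac{|\Sur(U,Q)|}{|\Aut(Q)|}=\prod_iq_i^{e_i(m_i-e_i)}\qbin{m_i}{e_i}.
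\]
Put $\mu(Q)=\prod_i(-1)^{e_i}q_i^{\binom{e_i}{2}}$. Taking $x=-m$ in \eqref{E:qbin}, we obtain the usual inclusion--exclusion formula
\begin{equation}\label{E:mobius}
\sum_Q\mu(Q)\frac{|\Sur(U,Q)|}{|\Aut(Q)|}=\mathbf 1_{U=0}.
\end{equation}

The other count that we need is stated in \cite[Section 1]{SW}. We include a proof.

\begin{lemma}\label{L:wedge}
We have
\[
|(\wedge^2Q)^\Gamma|=\prod_{i=i^*}q_i^{\binom{e_i}{2}+\frac{1-\epsilon_i}{2}e_i}\prod_{i<i^*}q_i^{e_ie_{i^*}}.
\]
\end{lemma}

\begin{proof}
The group $(V_i\otimes V_j)^\Gamma=\Hom(V_j^*,V_i)$ has order $q_i$ if $j=i^*$ and is trivial otherwise. Since $\wedge^2(A\oplus B)=\wedge^2A\oplus(A\otimes B)\oplus\wedge^2B$, it remains to show for $i=i^*$ that $(\wedge^2V_i)^\Gamma$ has dimension $d(1-\epsilon_i)/2$ over $\F_p$, where $d=[\kappa_i:\F_p]$.

We may extend scalars to $\kappa_i$. Then $V_i$ becomes the sum of the $d$ Galois conjugates of the $\kappa_i$-representation $V_i$. The endomorphism algebra of this sum has dimension $d$, so the summands are absolutely irreducible and pairwise non-isomorphic. Duality permutes them. If $\epsilon_i=0$, none is self-dual, and each of the $d/2$ dual pairs contributes one dimension. Otherwise all are self-dual, and each contributes $\dim_{\kappa_i}(\wedge^2_{\kappa_i}V_i)^\Gamma=(1-\epsilon_i)/2$.
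\end{proof}

\section{The moment problem for $S$-modules}\label{S:mom}

In this section we show that at most one measure has the moments \eqref{E:M}, and that it can be obtained as a limit.

\begin{proposition}\label{P:unique}
Let $k\geq1$. All measures $\nu$ on $\cP$ that have $V$-moment $M(V)$ for every $V$ killed by $p^k$ give the same distribution of $X/p^kX$.
\end{proposition}

\begin{proof}
Fix a finite module $W$ killed by $p^k$. Let $f\colon X\to W$ be a surjection, and write $\bar X\cong N\oplus\bar W$, where $N$ is the kernel of $\bar X\to\bar W$. By Nakayama's lemma, a map $(f,g)\colon X\to W\oplus Q$ is onto exactly when $g$, which factors through $\bar X$, maps $N$ onto $Q$. There are $|\Sur(N,Q)|\,|\Hom(W,Q)|$ such $g$. Applying \eqref{E:mobius} to $N$ and summing over $f$ gives
\begin{equation}\label{E:split}
|\Sur(X,W)|\,\mathbf 1_{\bar X\cong\bar W}=\sum_Q\frac{\mu(Q)\,|\Sur(X,W\oplus Q)|}{|\Aut(Q)|\,|\Hom(W,Q)|}.
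\end{equation}

We check that this can be integrated term by term. If $\bar W=\bigoplus_iV_i^{w_i}$, then
\[
M(W\oplus Q)=M(W)M(Q)\,|(W\otimes Q)^\Gamma|=M(W)M(Q)\prod_iq_i^{w_{i^*}e_i}.
\]
By Lemma~\ref{L:wedge}, the absolute value of the $Q$ term of \eqref{E:split} therefore has integral
\[
\frac{M(W)}{|Q|^u\prod_i\eta_{q_i}(e_i)}
\prod_{i=i^*}q_i^{-\frac{1+\epsilon_i}{2}e_i}
\prod_{i<i^*}q_i^{-\frac12(e_i-e_{i^*})^2-(w_i-w_{i^*})(e_i-e_{i^*})-\frac12(e_i+e_{i^*})}.
\]
The exponents are bounded above independently of $Q$, so this is $O(|Q|^{-u})$, which is summable.

Integrating \eqref{E:split}, we find that the moments determine
\[
\sum_Y|\Sur(Y,W)|\;\nu(\{X\mid X/p^kX\cong Y\}),
\]
where $Y$ runs over the \emph{finitely many} modules killed by $p^k$ with $\bar Y\cong\bar W$. The term $Y=W$ has a non-zero coefficient, and every other $Y$ with a non-zero coefficient has $|Y|>|W|$. Descending induction on $|W|$ within this finite set proves the proposition.
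\end{proof}

If $p^{k-1}V=0$, then $X/p^kX\cong V$ if and only if $X\cong V$. So at most one measure on $\cP$ has all the moments \eqref{E:M}.

\begin{proposition}\label{P:limit}
Let $\nu^t$ be a sequence of measures on $\cP$ whose $V$-moments tend to $M(V)$ for all $V$. Then there is a measure $\nu$ on $\cP$ with moments $M(V)$, and $\nu^t(\mathcal B)\to\nu(\mathcal B)$ for every $\mathcal B\subset\cP$.
\end{proposition}

\begin{proof}
Let $\cF_k\subset\cP$ be the finite set of modules that surject onto none of the modules $W=P_i/p^kP_i$ and $W=V_i^k$, for $i\in I$. Summing over these $W$, we have
\[
\limsup_t\nu^t(\cP\setminus\cF_k)\leq\delta_k:=\sum_W\frac{M(W)}{|\Aut(W)|}.
\]
For $W=P_i/p^kP_i$ the numerator of \eqref{E:M} is bounded in $k$, and for $W=V_i^k$ the summand is at most $q_i^{\binom{k+1}{2}-k^2}/\eta_{q_i}(\infty)$. Hence $\delta_k\to0$. Since
\[
|\Sur(X,V)|^2\leq|\Hom(X,V^2)|=\sum_{V'\subset V^2}|\Sur(X,V')|,
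\]
the Cauchy--Schwarz inequality gives
\begin{equation}\label{E:tail}
\limsup_t\int_{\cP\setminus\cF_k}|\Sur(X,V)|\,d\nu^t=O_V(\delta_k^{1/2}).
\end{equation}

The total masses tend to $M(0)=1$, so every subsequence of the $\nu^t$ has a further subsequence converging at each point of $\cP$, say to $\nu$. By \eqref{E:tail} we have $\int_{\cF_k}|\Sur(X,V)|\,d\nu=M(V)+O_V(\delta_k^{1/2})$, so $\nu$ has moments $M(V)$. By uniqueness, $\nu$ does not depend on the subsequence. Thus $\nu^t\to\nu$ at each point, and then on each set because $\delta_k\to0$.
\end{proof}

\section{Random symmetric maps}\label{S:sym}

For a finitely generated projective module $L$, consider the compact group
\[
H_r(L)=\{\alpha\in\Hom(L^*,L)\mid\alpha\equiv\alpha^\top\bmod p^r\}.
\]
The following lemma explains the numerator of \eqref{E:M}.

\begin{lemma}\label{L:kill}
Let $\pi\colon L\to V$ be a surjection onto a finite module. For Haar random $\alpha\in H_r(L)$,
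\[
\PP(\pi\alpha=0)=\frac{|(\wedge^2V)^\Gamma[p^r]|}{|\Hom(L^*,V)|}.
\]
\end{lemma}

\begin{proof}
Let $\Sigma\subset L\otimes L$ consist of the tensors that are symmetric modulo $p^r$. Using a $\Z_p$-basis of $L$, we see that $\Sigma$ is spanned by $p^r(L\otimes L)$ and the tensors $x\otimes x$, also when $p=2$. Thus $(L\otimes L)/\Sigma=(\wedge^2L)/p^r$. Dividing further by the image of $\ker\pi\otimes L$ gives $(\wedge^2V)/p^r$, so the sequence
\[
\Sigma\xrightarrow{\ \pi\otimes1\ }V\otimes L\longrightarrow(\wedge^2V)/p^r\longrightarrow0
\]
is exact. Take $\Gamma$-invariants. As $\Sigma^\Gamma=H_r(L)$, the map $\pi\alpha$ is uniform in a subgroup of $\Hom(L^*,V)$ of index $|(\wedge^2V)^\Gamma/p^r|=|(\wedge^2V)^\Gamma[p^r]|$.
\end{proof}

We now identify the two $q$-series of \cite{SW} as probabilities. For non-negative integers $m,m'$, define
\begin{align*}
E_q(t,m)&=\sum_{e=0}^m(-1)^eq^{-(t+1)e}\qbin{m}{e},\\
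G_q(x,y;m,m')&=\sum_{e=0}^m\sum_{f=0}^{m'}(-1)^{e+f}q^{ef-\binom{e+1}{2}-\binom{f+1}{2}-xe-yf}\qbin{m}{e}\qbin{m'}{f}.
\end{align*}
For real $t\geq0$ and integers $x,y$, also define
\[
E_q(t,\infty)=\prod_{\ell\geq0}(1+q^{-t-1-\ell})^{-1},\qquad
G_q(x,y;\infty,\infty)=\begin{cases}\dfrac{\eta_q(\infty)\eta_q(x+y)}{\eta_q(x)\eta_q(y)}&\text{if }x,y\geq0,\\[2mm]0&\text{otherwise.}\end{cases}
\]

\begin{proposition}\label{P:onto}
Let $U=\bigoplus_iV_i^{m_i}$ and $K=\bigoplus_iV_i^{c_i}$, and put $x_i=c_i+m_{i^*}-m_i$. Choose a map $\tau\colon K\to U$ and a symmetric map $\sigma\colon U^*\to U$, uniformly and independently. Let $\cA_i$ be the event that the image of $(\tau,\sigma)\colon K\oplus U^*\to U$ contains $V_i^{m_i}$. The families of events belonging to different orbits $\{i,i^*\}$ are independent. Writing $q=q_i$, we have the following.
\begin{enumerate}
\item If $i=i^*$ and $x_i\geq1$, then $\PP(\cA_i)=E_q(x_i-\frac{1-\epsilon_i}{2},m_i)>0$.
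\item If $i\neq i^*$, then $\PP(\cA_i\cap\cA_{i^*})=G_q(x_i,x_{i^*};m_i,m_{i^*})$. This is positive if and only if $x_i,x_{i^*}\geq0$.
\item If $i\neq i^*$, then $\PP(\cA_i)=\prod_{\ell=1}^{m_i}(1-q^{-x_i-\ell})$.
\end{enumerate}
As $m_i,m_{i^*}\to\infty$ with $K,x_i,x_{i^*}$ fixed, the probabilities in (1) and (2) tend to $E_q(x_i-\frac{1-\epsilon_i}{2},\infty)$ and $G_q(x_i,x_{i^*};\infty,\infty)$ respectively.
\end{proposition}

\begin{proof}
The pair $(\tau,\sigma)$ splits into independent blocks, one for each orbit, so we may assume that only $V_i$ and $V_{i^*}$ occur. Write $U=\bar L$ with $L$ projective. Every map $U^*\to U$ lifts to a map $L^*\to L$, so $\sigma$ is the reduction of a Haar random element of $H_1(L)$. By Lemma~\ref{L:kill}, a given surjection $U\to Q$ kills the image of $(\tau,\sigma)$ with probability $|(\wedge^2Q)^\Gamma|/|\Hom(K\oplus U^*,Q)|$. Apply \eqref{E:mobius} to the cokernel of $(\tau,\sigma)$ and take expectations. We find that $(\tau,\sigma)$ is onto with probability
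\[
\sum_Q\mu(Q)\frac{|\Sur(U,Q)|}{|\Aut(Q)|}\frac{|(\wedge^2Q)^\Gamma|}{|\Hom(K\oplus U^*,Q)|}
=\sum_{0\le e_j\leq m_j}|(\wedge^2Q)^\Gamma|\prod_{j\in\{i,i^*\}}(-1)^{e_j}q^{-\binom{e_j+1}{2}-x_je_j}\qbin{m_j}{e_j}.
\]
Lemma~\ref{L:wedge} turns this into the formulas in (1) and (2).

Suppose that $i=i^*$ and $x_i\geq1$. There are $q^{m_i}-1$ surjections $U\to V_i$, and each kills the image with probability $q^{(1-\epsilon_i)/2-m_i-x_i}\leq q^{-m_i}$. So $\PP(\cA_i)>0$. The limit follows from \eqref{E:euler} by dominated convergence, since $\qbin{m}{e}$ increases to $1/\eta_q(e)$ as $m\to\infty$.

Suppose that $i\neq i^*$, and write $(m,m',c,c',x,y)$ for $(m_i,m_{i^*},c_i,c_{i^*},x_i,x_{i^*})$. Identify $\kappa_{i^*}$ with $\kappa=\kappa_i$ by transposition. The two isotypic parts of $(\tau,\sigma)$ are then the matrices
\[
(B\mid A)\qquad\text{and}\qquad(C\mid A^\top),
\]
where $A,B,C$ are independent uniform matrices over $\kappa$ of sizes $m\times m'$, $m\times c$, $m'\times c'$. The first is a uniform $m\times(m+x)$ matrix, which gives (3), and the second has size $m'\times(m'+y)$. For both to have independent rows we need $x,y\geq0$. Conversely, if $x,y\geq0$, take $A$ of rank $\min(m,m')$. Since $c\geq m-m'$ and $c'\geq m'-m$, we can choose $B$ and $C$ to complete the two column spaces. This proves (2).

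It remains to find the limit in (2) when $x,y\geq0$. The event $\cA_i$ has probability tending to $\eta_q(\infty)/\eta_q(x)$. Given $\cA_i$, the kernel $Z$ of $(B\mid A)$ is a uniform $x$-dimensional subspace of $\kappa^c\oplus\kappa^{m'}$, independent of $C$. The event $\cA_{i^*}$ says that no $v\neq0$ has $Av=0$ and $C^\top v=0$. Equivalently, the map
\[
\psi\colon\kappa^c\oplus\kappa^{m'}\to\kappa^c\oplus\kappa^{c'}=\kappa^{x+y},\qquad\psi(w,v)=(w,C^\top v),
\]
is injective on $Z$. Up to an error in probability that tends to $0$, we may assume that $\psi$ is onto, and replace a random basis of $Z$ by $x$ independently chosen uniform vectors. Their images are then independently chosen uniform vectors of $\kappa^{x+y}$, and these are linearly independent with probability $\eta_q(x+y)/\eta_q(y)$.
\end{proof}

\section{Cokernels and formulas for the distribution}\label{S:formula}

Let $L=S^n$. Choose $\beta\in\Hom(S^u,L)$ and $\alpha\in H_r(L)$ independently from Haar measure, and let
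\[
X_n=\coker\bigl((\beta,\alpha)\colon S^u\oplus L^*\to L\bigr).
\]
This module is almost surely finite. Indeed, $H_r(L)$ is open in $\Hom(L^*,L)$, and the determinant over $\Z_p$ is a non-zero polynomial there because $L^*\cong L$. By Lemma~\ref{L:kill}, each surjection $\pi\colon L\to V$ onto a finite module satisfies
\begin{equation}\label{E:factor}
\PP(\pi\text{ factors through }X_n)=\frac{M(V)}{|V|^n}.
\end{equation}
As $|\Sur(L,V)|/|V|^n\to1$, the moments of $X_n$ tend to $M(V)$. Propositions~\ref{P:unique} and~\ref{P:limit} now show that there is exactly one measure $\nu$ on $\cP$ with these moments, and that it is the limiting distribution of $X_n$.

We next compute $\nu$. For a tuple $\uk=(k_i)_{i\in I}$ of non-negative integers, let $\mathfrak m^{\uk}$ be the ideal of $S$ generated by $p^{k_i}$ in the $i$th factor, and let $X^{\leq\uk}=X/\mathfrak m^{\uk}X$. Given a finite module $V$, let $\lambda^i_a$ be the multiplicity of $V_i$ in $p^{a-1}V/p^aV$ for $a\geq1$, and let $\lambda^i_0=\infty$. For $a\geq0$ put
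\[
m^i_a=\lambda^i_a-\lambda^i_{a+1},\qquad x^i_a=s_i+\lambda^i_{a+1}-\lambda^{i^*}_{a+1}.
\]
Thus $V\cong\bigoplus_i\bigoplus_{a\geq1}(P_i/p^aP_i)^{m^i_a}$.

\begin{theorem}\label{T:formula}
Let $V$ be a finite module with $\mathfrak m^{\uk}V=0$, and put $h_i=\min(r,k_i,k_{i^*})$. Then
\[
\nu(\{X\mid X^{\leq\uk}\cong V\})=\frac{M(V)}{|\Aut(V)|}\,\theta,
\]
where
\[
\theta=\prod_{i=i^*}\prod_{a=0}^{h_i-1}E_{q_i}\Bigl(s_i-\frac{1-\epsilon_i}{2},m^i_a\Bigr)\cdot
\prod_{i<i^*}\prod_{a=0}^{h_i-1}G_{q_i}(x^i_a,x^{i^*}_a;m^i_a,m^{i^*}_a)\cdot
\prod_{i\in I}\frac{\eta_{q_i}(s_i+\lambda^i_{h_i})}{\eta_{q_i}(s_i+\lambda^i_{k_i})}.
\]
This is positive if and only if $|\lambda^i_\ell-\lambda^{i^*}_\ell|\leq s_i$ for all $i\in I$ and all $1\leq\ell\leq h_i$.
\end{theorem}

When all $k_i$ are large, the set on the left is $\{V\}$, so the theorem also gives $\nu(\{V\})$, with $h_i=r$ and $\lambda^i_{k_i}=0$.

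\begin{proof}
Take $n$ large enough that $L=S^n$ surjects onto $V$. During the proof we set $\lambda^i_0=nn_i$ instead of $\infty$, and write $\theta_n$ for the resulting value of $\theta$. The limits in Proposition~\ref{P:onto}, with $K=\bar S^u$, show that $\theta_n\to\theta$.

Fix a surjection $\pi\colon L\to V$ and condition on its factoring through $X_n$. We will show that $\pi$ then induces an isomorphism $X_n^{\leq\uk}\to V$ with probability $\theta_n$. Summing over $\pi$ and using \eqref{E:factor} gives
\[
|\Aut(V)|\,\PP(X_n^{\leq\uk}\cong V)=\frac{|\Sur(L,V)|}{|V|^n}\,M(V)\,\theta_n,
\]
and the formula follows on letting $n\to\infty$.

\smallskip
\emph{Step 1: reduction to a block triangular matrix.}
By Smith normal form, we can write
\[
L=\bigoplus_{a\geq0}L_a,\qquad\ker\pi=\bigoplus_{a\geq0}p^aL_a,\qquad U_a:=\bar L_a\cong\bigoplus_iV_i^{m^i_a}.
\]
The conditioning says that the blocks of $\beta$ and $\alpha$ have the form $p^a\beta_a$ and $p^a\alpha_{ab}$, with $\beta_a\colon S^u\to L_a$ and $\alpha_{ab}\colon L_b^*\to L_a$. The tuple of all $\beta_a$ and $\alpha_{ab}$ is Haar random in the group defined by
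\[
p^a\alpha_{ab}\equiv p^b\alpha_{ba}^\top\pmod{p^r}\qquad(a\leq b).
\]
For $a\geq r$ this is no condition, and for $a<r$ it says that $\alpha_{ab}\equiv p^{b-a}\alpha_{ba}^\top\pmod{p^{r-a}}$. Hence the reductions of the $\beta_a$ and $\alpha_{ab}$ modulo $p$ are independent and uniform, subject only to the following constraints:
\[
\text{if $a<r$, then $\bar\alpha_{aa}$ is symmetric, and $\bar\alpha_{ab}=0$ for $b>a$.}
\]
(Every symmetric $\bar\alpha_{aa}$ occurs: lift it to a symmetric tensor and average over $\Gamma$.) These reductions form a map $\bar S^u\oplus\bigoplus_bU_b^*\to\bigoplus_aU_a=\ker\pi/p\ker\pi$. For $r=2$, say, it has the shape
\[
\begin{array}{c|cccccc}
&\bar S^u&U_0^*&U_1^*&U_2^*&U_3^*&\cdots\\\hline
U_0&*&\mathrm{sym}&0&0&0&\cdots\\
U_1&*&*&\mathrm{sym}&0&0&\cdots\\
U_2&*&*&*&*&*&\cdots\\
U_3&*&*&*&*&*&\cdots
\end{array}
\]

Let $U_a'$ be the sum of the $V_i$-isotypic parts of $U_a$ with $k_i>a$, and let $\rho_a$ be the $a$th block row followed by the projection to $U_a'$. We have
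\[
\ker\pi/(p\ker\pi+\mathfrak m^{\uk}L)=\bigoplus_aU_a'.
\]
Now $\pi$ induces an isomorphism $X_n^{\leq\uk}\to V$ exactly when $\ker\pi$ is generated by $\mathfrak m^{\uk}L$ and the image of $(\beta,\alpha)$. By Nakayama's lemma, this happens exactly when $(\rho_0,\rho_1,\dots)$ is onto.

\smallskip
\emph{Step 2: one block row at a time.}
Fix values of $\rho_0,\dots,\rho_{a-1}$ for which $(\rho_0,\dots,\rho_{a-1})$ is onto. It stays onto after adjoining $\rho_a$ if and only if $\rho_a$ maps its kernel onto $U_a'$. We compute the probability of this, using that for $k_i>a$ the multiplicity of $V_i$ in $\bigoplus_{b<a}U_b'$ is $nn_i-\lambda^i_a$.

If $a\geq r$, then $\rho_a$ is uniform. For $k_i>a$, the multiplicity of $V_i$ in the kernel is $(s_i+nn_i)-(nn_i-\lambda^i_a)=s_i+\lambda^i_a$. So the probability is the product, over these $i$, of
\begin{equation}\label{E:plain}
\prod_{\ell=1}^{m^i_a}\bigl(1-q_i^{-s_i-\lambda^i_{a+1}-\ell}\bigr)=\frac{\eta_{q_i}(s_i+\lambda^i_a)}{\eta_{q_i}(s_i+\lambda^i_{a+1})}.
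\end{equation}

If $a<r$, the kernel has the form $K\oplus\bigoplus_{b\geq a}U_b^*$ with $K\subset\bar S^u\oplus\bigoplus_{b<a}U_b^*$. For $k_i>a$, the multiplicity of $V_i$ in $K$ is
\[
c_i=s_i+(nn_i-\lambda^{i^*}_a)-(nn_i-\lambda^i_a),\qquad\text{so that}\qquad c_i+m^{i^*}_a-m^i_a=x^i_a.
\]
The $a$th block row vanishes on $U_b^*$ for $b>a$, and on $K\oplus U_a^*$ it is the random map of Proposition~\ref{P:onto}. We need the events $\cA_i$ for those $i$ with $k_i>a$. An orbit $\{i,i^*\}$ with $a<h_i$ contributes the factor $E$ or $G$ indexed by $(i,a)$ in $\theta_n$, by parts (1) and (2); note that $x^i_a=s_i\geq1$ when $i=i^*$. The remaining case is $k_{i^*}\leq a<k_i$. Here $\lambda^{i^*}_{a+1}=0$, and part (3) gives \eqref{E:plain} again.

None of these probabilities depends on the values fixed for the earlier rows. Each $i$ contributes \eqref{E:plain} exactly for $h_i\leq a<k_i$, and these factors telescope to the last product in $\theta_n$.

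Suppose that $x^i_a\geq0$ whenever $a<h_i$, which is the condition in the theorem. By Proposition~\ref{P:onto} and induction on $a$, every step has positive probability, and the product of these probabilities is $\theta_n$. The factors that depend on $n$ have visibly positive limits, so $\theta>0$. If the condition fails, consider the least $a$ at which it does. Part (2) shows that this step has probability $0$ and that one of its factors $G$ vanishes. So the required probability and $\theta_n$ are both $0$, and $\theta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Existence and uniqueness were shown at the start of this section, Theorem~\ref{T:formula} gives the values and the support, and the convergence statement is Proposition~\ref{P:limit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:ptors}]
For semisimple $V$ we have $\Sur(X,V)=\Sur(\bar X,V)$, so the image of $\nu$ under $X\mapsto\bar X$ has the required moments. Uniqueness is Proposition~\ref{P:unique} with $k=1$, and the formula is Theorem~\ref{T:formula} with all $k_i=1$.
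\end{proof}

\section{Comparison to the original formulas and proof}\label{S:compare}

Our $\lambda^i_\ell$ (for $\ell\geq1$) and $E_q(t,m)$ are those of \cite{SW}. The series $\bar F_q$ of \cite[Definition 7.6]{SW} is, term by term,
\[
\bar F_q(\lambda_{-1},\lambda,\phi_{-1},\phi,s,s)=G_q(s+\lambda-\phi,\ s+\phi-\lambda;\ \lambda_{-1}-\lambda,\ \phi_{-1}-\phi).
\]
The factors $E$ and $G$ of $\theta$ with $a\geq1$ are thus the factors of \cite[Theorem 8.3]{SW} with $\ell=a+1$, and those with $a=0$ are the infinite products displayed there. The last product in $\theta$ collects their factors $1-q_i^{-un_i-\ell}$. If some $k_i=0$, the $a=0$ factor of its orbit must be dropped from the printed formula, and $\lambda_0$ read as $\infty$; for instance, when $\uk=0$ the probability is $1$. Theorem~\ref{T:formula} builds in this convention.

The original proof applies the existence, uniqueness, and robustness theorems of \cite{SWmom}. It expands the resulting inversion formula using Hall polynomials, evaluates the sums for single modules and for dual pairs, and establishes their signs by estimating alternating series \cite[Sections 5--8]{SW}. In the proof above, identity \eqref{E:split} and a finite triangular system take the place of the inversion theorem. Existence requires no sign estimate, because $\nu$ is a limit of probability distributions. The product formula and the support both come from the single block matrix of Step~1.

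\end{document}
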